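\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-uniqueness for the wave equation with a decreasing coefficient]{Non-uniqueness of solutions to the wave equation with a continuous coefficient decreasing in time}
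\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equation $\ddot u-\dive(a\nabla u)=0$ can have a nonzero solution with zero data when the coefficient $a$ is continuous, arbitrarily close to a constant, and decreasing in time, as in models of irreversible damage. The solution is continuous in the energy norm. The coefficient belongs to every H\"older class of exponent less than one and, in dimension $d\ge2$, to $W^{1,p}$ for every finite $p$. In dimension one we prove instead that nonincreasing coefficients of class $W^{1,4}$ give uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the linear wave equation
\begin{equation}\label{eq:wave}
\ddot u-\dive(a\nabla u)=0
\end{equation}
in a medium that can only soften: the coefficient $a=a(t,x)$ lies between two positive constants and is nonincreasing in time. This assumption is sufficient for the existence of solutions with finite energy. We prove that it is not sufficient for their uniqueness, even when $a$ is almost Lipschitz continuous.

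When $a$ is smooth, the energy $\mathcal E(u;t):=\frac12\int(|\dot u(t)|^2+a(t)|\nabla u(t)|^2)\de x$ of a solution satisfies
\begin{equation}\label{eq:energy}
\mathcal E(u;t)=\mathcal E(u;0)+\frac12\int_0^t\!\!\int\dot a\,|\nabla u|^2\de x\de s.
\end{equation}
If $\dot a\le0$, this gives a bound that involves no derivative of $a$, and existence for rough coefficients follows by approximation. One-sided conditions of this type go back to Hurd and Sattinger~\cite{HS}. In mechanics they express the irreversibility of damage, and they underlie the construction of dynamic evolutions in phase-field fracture~\cite{BLR,Cap} and in brittle damage~\cite{GLS}.

Uniqueness does not follow in the same way, because $\dot u$ is not an admissible test function for an arbitrary solution with finite energy. It is known under each of the following assumptions:
\begin{itemize}
\item[$(U_1)$] the map $t\mapsto a(t)$ has bounded variation with values in $L^\infty$, see~\cite{LM,DT,Ar}, and~\cite{Cap} for the elastic system with a nonincreasing phase field in $H^1(0,T;C^0(\overline\Omega))$;
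\item[$(U_2)$] $a$ is log-Lipschitz continuous in $(t,x)$, see~\cite{CM};
\item[$(U_3)$] $\dot a$ is bounded from below, which is the one-sided condition opposite to ours, see~\cite{HS}.
\end{itemize}
None of these is implied by monotonicity together with H\"older regularity, or with $W^{1,p}$ regularity for finite $p$.

Two sources of ill-posedness are known. The first is rapid oscillation of $a$ in time. It was discovered by Colombini, De Giorgi, and Spagnolo~\cite{CDS}, and was used in~\cite{CJS} to obtain non-uniqueness in the presence of a zero order term. It destroys the energy estimate, and is excluded by monotonicity. The second is a jump of $a$ across a front whose speed lies between the wave speeds on its two sides. For a softening front three waves leave the interface and there are only two transmission conditions, so the problem is underdetermined, see~\cite{GRPS,LDMC}. This mechanism needs the jump. For continuous nonincreasing coefficients, which is the natural class when damage is regularized by a gradient term, we know of no earlier proof or disproof of uniqueness.

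We give a counterexample in every dimension (Theorem~\ref{thm:main}). The coefficient is strictly decreasing in time and H\"older continuous with every exponent $\alpha<1$. For $d\ge2$ it belongs to $W^{1,p}$ for every $p<\infty$. By $(U_1)$, neither $\alpha=1$ nor $p=\infty$ is possible. The restriction on $d$ is also necessary, since for $d=1$ we prove uniqueness for all nonincreasing coefficients in $W^{1,4}$ (Theorem~\ref{thm:1d}).

In our example energy arrives from infinite frequency. A slow decrease of $a$ lowers the frequency of a wave and its energy in the same proportion. However, a standing wave has no strain twice in each period, and lowering $a$ only near these instants reduces the frequency at almost no cost in energy. To halve the frequency while changing $a$ very little, we concentrate the wave in a narrow packet and carry it through fresh material, softening only the part that it occupies. The packet is confined and moved by a weak spatial oscillation of $a$, in the spirit of the coupled-mode theory of gratings~\cite{KS} and of the localized waves of Castro and Zuazua~\cite{CZ}. We then concatenate infinitely many such steps in finite time, as in Depauw's example for the transport equation~\cite{De}. This yields an approximate solution, and the energy estimate given by monotonicity turns it into an exact one.

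Section~\ref{sec:2} contains the definitions and the statements. In Section~\ref{sec:3} we construct one step of the cascade. In Section~\ref{sec:4} we join the steps, start them at different times in different places so that the energy has no jumps, and prove Theorem~\ref{thm:main}. The uniqueness results are proved in Section~\ref{sec:5}.

\section{Notation and formulation of the problem}\label{sec:2}

A dot denotes the time derivative, $\nabla$ is the spatial gradient, and $Du:=(\dot u,\nabla u)$. We write $x=(x_1,x')\in\R\times\R^{d-1}$; for $d=1$ everything that refers to $x'$ is omitted. For a function $\theta$ of $(t,x)$ we set
\[
\Box_\theta v:=\ddot v-\dive(e^\theta\nabla v).
\]
We fix a smooth nondecreasing function $\eta\colon\R\to[0,1]$ with $\eta=0$ on $(-\infty,\frac14]$ and $\eta=1$ on $[\frac34,\infty)$. In Sections~\ref{sec:3} and~\ref{sec:4} the constants $C$ depend only on $d$, unless otherwise stated.

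Let $T>0$, let $\Omega\subset\R^d$ be a nonempty bounded open set, and let $\Omega_T:=(0,T)\times\Omega$. We consider measurable coefficients such that, for two positive constants $a_0$ and $a_1$,
\begin{align}
&a_0\le a(t,x)\le a_1&&\text{for }t\in[0,T],\ x\in\Omega,\label{eq:a1}\\
&a(t,x)\le a(s,x)&&\text{for }0\le s\le t\le T,\ x\in\Omega.\label{eq:a2}
\end{align}

\begin{definition}
A \emph{finite-energy solution} to~\eqref{eq:wave} with data $(u^0,u^1)\in H^1_0(\Omega)\times L^2(\Omega)$ is a function
\[
u\in L^\infty(0,T;H^1_0(\Omega))\cap W^{1,\infty}(0,T;L^2(\Omega))
\]
that satisfies~\eqref{eq:wave} in the sense of distributions, with $u(0)=u^0$ and $\dot u(0)=u^1$. We call it \emph{continuous} if
\[
u\in C^0([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega)).
\]
\end{definition}

Every finite-energy solution has $\ddot u\in L^\infty(0,T;H^{-1}(\Omega))$. Hence $(u,\dot u)$ is weakly continuous with values in $H^1_0(\Omega)\times L^2(\Omega)$, and the initial conditions are meaningful. The same terminology is used on $\R^d$ and in the presence of a source term. We need the following classical result, see~\cite[Chapter 3, Section 8]{LM}; the passage from square integrable to integrable sources is by density.

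\begin{lemma}\label{lem:classical}
Let $U=\Omega$ or $U=\R^d$, let $a\in C^1([0,T];L^\infty(U))$ be bounded from below by a positive constant, and let $f\in L^1(0,T;L^2(U))$. For all data the equation $\ddot u-\dive(a\nabla u)=f$ has exactly one finite-energy solution, and this solution is continuous. If $f=0$, it satisfies~\eqref{eq:energy}.
\end{lemma}

Our main result is the following. Its proof occupies Sections~\ref{sec:3} and~\ref{sec:4}.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\delta_*\in(0,1)$. There exist $t_1\in(0,T)$, a coefficient $a\colon[0,T]\times\overline\Omega\to[1-\delta_*,1+\delta_*]$, and a function $u$ with the following properties:
\begin{itemize}
\item[$(i)$] $a$ is strictly decreasing in time, and for $t\le t_1$ it is a smooth function of $t$ alone with $\dot a<0$;
\item[$(ii)$] $a\in C^{0,\alpha}(\overline{\Omega_T})$ for every $\alpha<1$ and $\dot a\in L^p(\Omega_T)$ for every $p<\infty$;
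\item[$(iii)$] if $d\ge2$, then $a\in W^{1,p}(\Omega_T)$ for every $p<\infty$;
\item[$(iv)$] $u$ is a continuous finite-energy solution to~\eqref{eq:wave}, with $u(t)=0$ for $t\le t_1$ and $\mathcal E(u;T)>0$.
\end{itemize}
\end{theorem}

The next two results show that the theorem is sharp in two further respects.

\begin{theorem}\label{thm:1d}
Let $\Omega\subset\R$ be a bounded interval and let $a\in W^{1,4}(\Omega_T)$ satisfy~\eqref{eq:a1} and~\eqref{eq:a2}. Then~\eqref{eq:wave} has at most one finite-energy solution with given data.
\end{theorem}

\begin{proposition}\label{prop:Lq}
Let $d\ge1$, let $a$ satisfy~\eqref{eq:a1} and~\eqref{eq:a2}, and let $\dot a\in L^p(\Omega_T)$ with $1<p<\infty$. If $u$ is a finite-energy solution with zero data and $\nabla u\in L^{2p/(p-1)}(\Omega_T;\R^d)$, then $u=0$.
\end{proposition}

Thus, for the coefficient of Theorem~\ref{thm:main}, uniqueness fails in the energy class but is restored by requiring $\nabla u\in L^q$ for any $q>2$. We also record two consequences of the main theorem.

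\begin{corollary}\label{cor}
Let $a$ be the coefficient of Theorem~\ref{thm:main}.
\begin{itemize}
\item[$(i)$] For all data $(u^0,u^1)\ne(0,0)$ there are infinitely many finite-energy solutions $y$ to~\eqref{eq:wave} such that $\mathcal E(y;t)\le\mathcal E(y;0)$ for every $t\in[0,T]$.
\item[$(ii)$] For the increasing coefficient $a(T-t,x)$, the data that admit a finite-energy solution are contained in a closed hyperplane of $H^1_0(\Omega)\times L^2(\Omega)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $u$ be as in Theorem~\ref{thm:main}.

$(i)$ On $[0,t_1]$ let $y$ be the solution given by Lemma~\ref{lem:classical}. Since $\dot a<0$ and $\nabla y\not\equiv0$ there, \eqref{eq:energy} gives $\mathcal E(y;t_1)<\mathcal E(y;0)$. On $[t_1,T]$ we mollify $a$ in time, apply Lemma~\ref{lem:classical}, and take a weak limit. This continues $y$ as a finite-energy solution with $\mathcal E(y;t)\le\mathcal E(y;t_1)$. Then $y+\mu u$ has the required properties whenever $|\mu|$ is small.

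$(ii)$ Let $\hat y$ be a solution for $a(T-t,x)$ with data $(y^0,y^1)$, and let $y(t):=\hat y(T-t)$. Both $u$ and $y$ solve~\eqref{eq:wave}. Hence $(\dot u,y)_{L^2}-(u,\dot y)_{L^2}$ has derivative $\langle\ddot u,y\rangle-\langle\ddot y,u\rangle=0$, as one checks by mollifying in time. This quantity vanishes at $t=0$, so $(\dot u(T),y^0)_{L^2}+(u(T),y^1)_{L^2}=0$. This is a nontrivial linear condition, because $\mathcal E(u;T)>0$.
\end{proof}

\begin{remark}
In these statements the coefficient is prescribed; it is not required to obey a flow rule coupled with $u$. We do not decide whether uniqueness holds in the smaller class of solutions whose energy is nonincreasing between any two times. We also do not claim that the exponent $4$ in Theorem~\ref{thm:1d} is optimal.
\end{remark}

\section{The frequency halving scheme}\label{sec:ph3}\label{sec:3}

We first work in one space dimension with periodic functions. The following lemma halves the frequency of a standing wave and almost preserves its energy. The logarithm of the coefficient is the sum of a term $\theta^\flat$, which lowers the frequency, and of a much smaller oscillating term $\theta^\sharp$, which confines and moves the wave. In the lemma and in its proof $\norm\cdot$ is the norm of $L^2(-\pi,\pi)$.

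\begin{lemma}\label{lem:cell}
There are absolute constants $\e_0\in(0,\frac14]$, $\kappa\ge1$, and $C$ with the following property. Let $0<L\le\e\le\e_0$ with $J:=1/\e\in\mathbb N$, and let $N\ge L^{-3\kappa}$ be an integer. Then there exist $\bar t\in(0,8/\e]$ and functions $\theta^\flat,\theta^\sharp,v\in C^\infty(\R^2)$, $2\pi$-periodic in $x$, such that $\theta^\flat=\theta^\sharp=0$ for $t\notin[0,\bar t]$,
\begin{equation}\label{eq:ends}
v=\frac{\sin(2Nt)\cos(2Nx)}{2N}\quad\text{for }t\le0,\qquad v=\frac{\sin(N(t-\bar t))\cos(Nx)}{N}\quad\text{for }t\ge\bar t,
\end{equation}
and, with $\theta:=\theta^\flat+\theta^\sharp$,
\begin{align}
&|\theta^\flat|\le CL,\qquad\dot\theta^\flat\le CL,\qquad|D\theta^\flat|\le C,\qquad\int_{-\pi}^\pi|D\theta^\flat(t,x)|\de x\le CL,\label{eq:flat}\\
&|\theta^\sharp|+|\dot\theta^\sharp|\le L^{-\kappa}N^{-1},\qquad|\theta^\sharp_x|\le L^{-\kappa},\label{eq:sharp}\\
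&N\norm{v(t)}+\norm{Dv(t)}\le C,\qquad\int_\R\norm{\Box_\theta v(t)}\de t\le C\e.\label{eq:err}
\end{align}
\end{lemma}

\begin{proof}
We call a smooth function \emph{moderate} if each of its derivatives, including the one of order zero, is bounded by a power of $1/L$ whose exponent does not depend on $\e$, $L$, $N$. We write $O_*(N^{-j})$ for a quantity bounded by $N^{-j}$ times such a power. Only finitely many of these exponents are used, and $\kappa$ is chosen larger than all of them. We define all functions for $|x|\le\pi$ and check periodicity at the end.

\emph{Step 1. The envelope.} Let $g_j(t):=\eta(\e t-j)$ for $j=0,\dots,6$, and set
\[
X:=-2g_1+4g_3-2g_5,\qquad\ell:=1-(1-L)(g_1-g_5).
\]
Choose $q\in C_c^\infty((-\pi,\pi);[0,1])$ with $q(y)=1$ for $|y|\le\pi-\e^2$ and $|q^{(j)}|\le C_j\e^{-2j}$. Fix a smooth nondecreasing function $\zeta$ with $\zeta(y)=y$ for $|y|\le4$ and $\zeta'(y)=0$ for $|y|\ge5$. Define
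\[
Q:=1-(g_0-g_6)+(g_0-g_6)\,\ell^{-1/2}q\Big(\frac{x-X}\ell\Big),\qquad V:=\dot X+\dot\ell\,\zeta\Big(\frac{x-X}\ell\Big).
\]
As $\e t$ runs through $[0,7]$, the envelope $Q$ is cut off near $\pm\pi$, is concentrated around $x=-2$, waits, travels to $x=2$, waits, is spread again, and returns to the constant $1$. We have $|X|+\pi\ell\le\pi$, $Q\ge0$, $\norm{Q(t)}\le C$, and $|V|\le C\e$. When $g_0-g_6\ne1$ we have $X=V=0$ and $\ell=1$. Direct differentiation therefore gives
\begin{equation}\label{eq:transport}
2\dot Q+2VQ_x+V_xQ=2(\dot g_0-\dot g_6)(q(x)-1),\qquad\text{where }\norm{q-1}\le2\e.
\end{equation}

\emph{Step 2. The phases.} Fix a smooth nonincreasing function $k\colon\R\to[1,2]$ with $k=2$ on $(-\infty,-1]$, $k=1$ on $[1,\infty)$, and $\int_{-1}^1k=3$. Its primitive $\Phi_*(x):=-2+\int_{-1}^xk$ equals $2x$ for $x\le-1$ and $x$ for $x\ge1$. Set
\[
Y:=-2+4g_3,\qquad g:=g_2-g_4,\qquad\omega:=k(Y),\qquad\mu:=\dot\omega/\omega,
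\]
\[
\Psi(t):=\int_0^t\omega,\qquad\Phi:=g\Phi_*+(1-g)\omega x,\qquad\Lambda:=g\log\frac{k\big(x+L\zeta(\frac{Y-x}L)\big)}{k(x)},\qquad c:=e^\Lambda.
\]
For $\e_0$ small, $\Lambda=0$ when $|x|\ge2$. We claim that
\begin{equation}\label{eq:eik}
\dot\Phi=0,\qquad c\,\Phi_x=\omega,\qquad\dot\Lambda=\mu\qquad\text{on the open set }\mathcal O:=\{Q>0\}.
\end{equation}
If $\e t\notin[2,5]$, then $g=0$ and $\dot\omega=0$, and the claim is clear. If $\e t\in[2,5]$, then $X=Y$ and $\ell=L$. So on $\mathcal O$ we have $|x-Y|<\pi L$ and $\Lambda=g\log(\omega/k(x))$. For $\e t\in[3,4]$ we have $g=1$ and $\Phi=\Phi_*$, which gives~\eqref{eq:eik}. For the remaining times $|Y|=2$, so that $k(x)=\omega$, $\Lambda=0$, and $\Phi=\omega x$ on $\mathcal O$. The claim follows.

Since $k'\le0$, $\zeta'\ge0$, and $\dot Y\ge0$, only the factor $g$ can make $\Lambda$ increase in time. Hence
\begin{equation}\label{eq:Lambda}
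|\Lambda|\le CL,\qquad\dot\Lambda\le C\e L,\qquad\e^{-1}|\dot\Lambda|+|\Lambda_x|\le C\big(L+1_{\{|x-Y|\le5L\}}\big).
\end{equation}

\emph{Step 3. The coefficient.} Let $\beta:=\frac12\arcsin(V/c)$, so that $V=c\sin2\beta$ and $|\beta|\le C\e$, and let
\[
G:=2c\cos(2\beta)\,Q_x+\big[(c\cos2\beta)_x+2\dot\beta-(1-\e)\mu\sin2\beta\big]Q.
\]
The functions $Q$, $c$, and $\beta$ are moderate. The periodic extension of $Q(t,\cdot)$ is smooth and nonnegative, so $Q_x^2\le2Q\sup|Q_{xx}|$. Therefore $|G|\le L^{-\kappa'}\sqrt Q$ for an absolute constant $\kappa'$. Put $\nu:=L^{2\kappa'+4}$ and $m:=2GQ/(Q^2+\nu^2)$. Then $m$ is moderate, vanishes outside $\mathcal O$, and satisfies
\begin{equation}\label{eq:m}
\Big|G-\frac m2Q\Big|=\frac{|G|\nu^2}{Q^2+\nu^2}\le L^{-\kappa'}\sqrt\nu=L^2.
\end{equation}
Next let
\[
S(\psi):=\sum_{j=1}^{J-1}\Big(1-\frac jJ\Big)\frac{\sin(2j\psi)}j.
\]
Then $1+S'$ is the Fej\'er kernel evaluated at $2\psi$. Thus $0\le1+S'\le J$ and $|S|\le J$, and the coefficient of $\sin2\psi$ in $S$ is $1-\e$. We define
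\[
\sigma(t):=t+\frac{S(N\Psi(t))}{N\omega(t)},\qquad\theta^\flat(t,x):=2\Lambda(\sigma(t),x),\qquad\theta^\sharp:=\frac m{N\omega}\sin(2N\Phi).
\]
We have $\dot\sigma=1+S'(N\Psi)+O(1/N)$, so the clock $\sigma$ advances mainly when $\sin(N\Psi)$ is close to zero. From~\eqref{eq:Lambda} and the bounds on $1+S'$ we obtain~\eqref{eq:flat}. Since $m\dot\Phi=0$, we also obtain~\eqref{eq:sharp}. Both functions vanish for $\e t\notin[0,7]$. By Taylor's formula and~\eqref{eq:eik}, on $\mathcal O$ we have
\begin{equation}\label{eq:taylor}
e^\theta=c^2\Big(1+\frac bN\Big)+r,\qquad b:=\frac{2\mu}\omega S(\psi)+\frac m\omega\sin2\phi,\qquad r=O_*(N^{-2}),\quad r_x=O_*(N^{-1}).
\end{equation}
Here and below, functions of $(t,x,\psi,\phi)$ are evaluated at $\psi=N\Psi(t)$ and $\phi=N\Phi(t,x)$.

\emph{Step 4. The wave.} Let $A_1:=Q\cos\beta$ and $A_2:=-Q\sin\beta$, and set
\[
v:=\frac UN+\frac Z{N^2},\qquad U:=\frac1\omega(A_1\sin\psi\cos\phi+A_2\cos\psi\sin\phi),
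\]
where the moderate function $Z(t,x,\psi,\phi)$, supported in $\overline{\mathcal O}$, is chosen below. We expand $\Box_\theta v$ using~\eqref{eq:eik} and~\eqref{eq:taylor}. The term of order $N$ is $N\omega^2(U_{\psi\psi}-U_{\phi\phi})=0$, and we are left with
\begin{gather*}
\Box_\theta v=\omega^2(Z_{\psi\psi}-Z_{\phi\phi})+F+O_*(N^{-1}),\\
F:=2\omega U_{t\psi}+\dot\omega U_\psi-2\omega cU_{x\phi}-\omega c_xU_\phi-\omega^2(bU_\phi)_\phi.
\end{gather*}
In $F$ the four variables are treated as independent. The last term of $F$ equals
\[
2\mu S(\psi)(A_1\sin\psi\cos\phi+A_2\cos\psi\sin\phi)+m\big[\sin2\phi\,(A_1\sin\psi\sin\phi-A_2\cos\psi\cos\phi)\big]_\phi.
\]
The product formulas for sines and cosines now give
\[
F=R_1\cos\psi\cos\phi+R_2\sin\psi\sin\phi+F',
\]
where
\begin{align*}
R_1&=2\dot A_1-2c(A_2)_x-c_xA_2-\e\mu A_1-\frac m2A_2,\\
R_2&=-2\dot A_2+2c(A_1)_x+c_xA_1+(2-\e)\mu A_2-\frac m2A_1,
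\end{align*}
and $F'$ is a sum of $O(J)$ modes $e^{i(j\psi+l\phi)}$ with moderate coefficients. In these modes either $|l|=1$ and $3\le|j|<2J$, or $|j|=1$ and $|l|=3$. In particular $j^2\ne l^2$. Dividing each mode by $\omega^2(j^2-l^2)$, we obtain a real moderate function $Z$ with $\omega^2(Z_{\psi\psi}-Z_{\phi\phi})=-F'$.

Substituting the expressions of $A_1$ and $A_2$, we find
\begin{align*}
R_1\cos\beta+R_2\sin\beta&=2\dot Q+2VQ_x+V_xQ-\mu\big[\e\cos^2\beta+(2-\e)\sin^2\beta\big]Q,\\
R_2\cos\beta-R_1\sin\beta&=G-\frac m2Q.
\end{align*}
The square bracket is at most $C\e$, and $\int_\R|\mu|\de t=\log2$. Hence~\eqref{eq:transport} and~\eqref{eq:m} yield
\[
\int_0^{7/\e}\norm{\Box_\theta v}\de t\le C\Big(\e+\frac{L^2}\e+\frac{L^{-\kappa}}{\e N}\Big)\le C\e.
\]
Moreover $N\norm v+\norm{Dv}\le C\norm Q+O_*(N^{-1})\le C$.

\emph{Step 5. Matching.} For $\e t\notin[0,7]$ we have $Q=c=1$ and $\beta=\mu=m=Z=0$. Thus $v=(N\omega)^{-1}\sin(N\Psi)\cos(N\omega x)$ is an exact solution there, which completes the proof of~\eqref{eq:err}. We get~\eqref{eq:ends} by choosing $\bar t\in[7/\e,8/\e]$ with $N\Psi(\bar t)\in2\pi\mathbb Z$.

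Finally, consider a neighborhood of $x=\pm\pi$. There $\theta=0$. If $\e t\in[\frac34,\frac{25}4]$, then also $v=0$. At the other times $\beta=0$, $Q$ depends only on $t$, and $\Phi$ equals $2x$ or $x$. So all three functions extend smoothly by periodicity.
\end{proof}

We now rescale this construction and pass to $d$ dimensions. The derivative $\theta^\sharp_x$ is large, and to make it small in $L^p$ we confine the wave to a thin tube. Fix $B\in C_c^\infty(\{|x'|<1\})$ with $\norm B_{L^2}=1$, and set
\[
B_h(x'):=h^{-(d-1)/2}B(x'/h),\qquad h_n:=2^{-n/4},\qquad v_n(t,x):=2^{-n}\sin(2^nt)\cos(2^nx_1)B_{h_n}(x').
\]
In the next lemma $\norm\cdot$ is the norm of $L^2((-\pi,\pi)\times\R^{d-1})$. A sequence is called \emph{negligible} if it is $O(n^{-j})$ for every $j$.

\begin{lemma}\label{lem:stage}
There is $n_*$ such that for every $n\ge n_*$ there exist $\tau_n\in[3n^{-2},Cn^{-2}]$, an integer $M_n\ge n^4$, and smooth functions $\theta_n,u_n$ on $\R^{1+d}$, with bounded derivatives and $2\pi/M_n$-periodic in $x_1$, which satisfy:
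\begin{itemize}
\item[$(i)$] $\theta_n=0$ and $u_n=v_{n+1}$ for $t\le0$, while $\theta_n=0$ and $u_n(t)=v_n(t-\tau_n)$ for $t\ge\tau_n-3n^{-2}$;
\item[$(ii)$] $u_n=0$ for $|x'|\ge1$, $|D\theta_n|\le2^n$, and
\[
2^n\norm{u_n(t)}+\norm{Du_n(t)}\le C,\qquad\int_0^{\tau_n}\norm{\Box_{\theta_n}u_n(t)}\de t\le Cn^{-2};
\]
\item[$(iii)$] for $\alpha<1$, $p<\infty$, and every bounded open set $K\subset\R^{1+d}$, the sequences $\sup\dot\theta_n$, $\norm{\theta_n}_{C^{0,\alpha}(\R^{1+d})}$, and $\norm{\dot\theta_n}_{L^p(K)}$ are negligible. If $d\ge2$, so is $\norm{\nabla\theta_n}_{L^p(K)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M_n\in[n^4,2n^4)$ be a power of $2$. For large $n$ we can apply Lemma~\ref{lem:cell} with
\[
\e=n^{-2},\qquad L=2^{-\sqrt n},\qquad N=2^n/M_n.
\]
Fix $\xi\in C_c^\infty(\R^{d-1};[0,1])$ equal to $1$ on the unit ball. For $t\le\bar t/M_n$ we set
\[
\theta_n:=\theta^\flat(M_nt,M_nx_1)+\xi(x'/h_n)\,\theta^\sharp(M_nt,M_nx_1),\qquad u_n:=M_n^{-1}v(M_nt,M_nx_1)B_{h_{n+1}}(x').
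\]
Note that $\bar t/M_n\le8n^{-2}$. On the support of $u_n$ the coefficient does not depend on $x'$. Hence $\Box_{\theta_n}u_n$ is the sum of the rescaled one-dimensional error, whose norm has time integral at most $Cn^{-2}$, and of $-e^{\theta_n}\Delta_{x'}u_n$, whose norm is at most $C2^{-n}h_n^{-2}=C2^{-n/2}$. This gives $(ii)$ on this time interval.

To check $(iii)$ we use the inequality $[\vartheta]_{C^{0,\alpha}}\le2\norm\vartheta_\infty^{1-\alpha}\norm{D\vartheta}_\infty^\alpha$ for each of the two terms of $\theta_n$. By~\eqref{eq:flat}, the first term is bounded by $CL$, its time derivative is bounded from above by $CM_nL$, and its full gradient is bounded by $CM_n$ and has integral over $K$ at most $C_KM_nL$. Every positive power of $L$ is negligible, so this term satisfies $(iii)$. By~\eqref{eq:sharp}, the second term and its time derivative are bounded by $2^{-n+o(n)}$, and its gradient by $2^{o(n)}$. For $d\ge2$ it is supported in $\{|x'|\le Ch_n\}$. So it satisfies $(iii)$ too.

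If $d\ge2$, we still have to widen the tube. We move the origin of time to $\bar t/M_n$, put $\lambda:=2^n$, and for $t\ge0$ we define
\begin{gather*}
h(t):=h_{n+1}+(h_n-h_{n+1})\eta(n^2t),\qquad\tau(t,x'):=t-\frac{\dot h}{2h}|x'|^2\xi(x'/h_n),\\
e^{\theta_n}:=\frac{\dot\tau^2}{1+|\nabla\tau|^2},\qquad u_n:=\lambda^{-1}A\sin(\lambda\tau)\cos(\lambda x_1),\qquad A(t,x'):=B_{h(t)}(x').
\end{gather*}
We have $|\partial_t^j\nabla^l(\tau-t)|\le C_{j,l}\,n^{2j+2}h_n^{2-l}$. Therefore $|\theta_n|\le n^Ch_n^2$ and $|D\theta_n|\le n^Ch_n$, which is compatible with $(iii)$. By the choice of $\theta_n$, the terms of order $\lambda$ cancel in $\Box_{\theta_n}u_n$, and
\[
\Box_{\theta_n}u_n=\cos(\lambda x_1)\Big\{\big[2\dot\tau\dot A-2e^{\theta_n}\nabla\tau\cdot\nabla A+A\,\Box_{\theta_n}\tau\big]\cos(\lambda\tau)+\lambda^{-1}(\Box_{\theta_n}A)\sin(\lambda\tau)\Big\}.
\]
On the support of $A$ we have $\nabla\tau=-(\dot h/h)x'$, and so $2\dot A-2\nabla\tau\cdot\nabla A-A\Delta\tau=0$. Hence the square bracket has norm at most $n^Ch_n^2$. The last term has norm at most $C\lambda^{-1}h_n^{-2}$. Both bounds are negligible, and the other bounds in $(ii)$ are immediate.

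For $t\ge n^{-2}$ we have $\theta_n=0$ and $u_n=v_n$; when $d=1$ we use this as the definition for all $t\ge0$. Returning to the original time variable, we take as $\tau_n$ the sum of $\bar t/M_n$ and of a multiple of $2\pi2^{-n}$ lying in $[4n^{-2},5n^{-2}]$. Then $(i)$ holds.
\end{proof}

\section{Proof of the main result}\label{sec:4}

We join the stages of Lemma~\ref{lem:stage} in order of decreasing $n$. Set $T_n:=\sum_{j\ge n}\tau_j$, so that $T_n\le C/n$, and
\[
\theta(t):=\theta_n(t-T_{n+1}),\qquad v(t):=u_n(t-T_{n+1})\qquad\text{for }T_{n+1}\le t\le T_n.
\]
These functions are smooth for $0<t\le T_{n_*}$, and
\begin{equation}\label{eq:pause}
\theta=0,\qquad v(t)=v_n(t-T_n)\qquad\text{for }T_n-3n^{-2}\le t\le T_n.
\end{equation}
The function $v$ is an approximate solution that starts from rest, but its energy jumps at $t=0$. In the next lemma we remove the jump by delaying the cascade by different amounts at different points. We include the lower order term $-\dot w$ in the equation; a final change of time will remove it and make the coefficient monotone.

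\begin{lemma}\label{lem:approx}
For every sufficiently small $\delta>0$ there exist $t_*\in(0,C\delta]$, a compact set $\Sigma\subset\R^2$, a function $\Theta$ on $\R^{1+d}$, and a function $w$ on $[0,t_*]\times\R^d$ with the following properties.
\begin{itemize}
\item[$(i)$] $|\Theta|\le C\delta$ and $\dot\Theta\le1$. The function $\Theta$ vanishes unless $0<x_1<1$ and $0<t<t_*'$, for some $t_*'<t_*$. On bounded sets it has the regularity stated in Theorem~\ref{thm:main}$(ii)$--$(iii)$. It is smooth, with bounded derivatives, wherever $(t,x_1)$ stays at a positive distance from $\Sigma$.
\item[$(ii)$] $w\in C^0([0,t_*];H^1(\R^d))\cap C^1([0,t_*];L^2(\R^d))$ vanishes for $x\notin[-1,1]^d$. Moreover $w(0)=\dot w(0)=0$ and $\norm{\dot w(t_*)}_{L^2}\ge\frac12$.
\item[$(iii)$] The distribution $f:=\Box_\Theta w-\dot w$ belongs to $L^1(0,t_*;L^2(\R^d))$, with norm at most $C\delta$.
\item[$(iv)$] For each $t_0$ there is at most one $y_0$ with $(t_0,y_0)\in\Sigma$. For such a point, $f=0$ a.e.\ on the set $\{t<t_0-\frac14|x_1-y_0|\}$.
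\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. Cutoffs and delays.} For $k\ge0$ let $G_k$ be the union of the $2^k$ open dyadic intervals of generation $k$ in $(0,1)$. Choose $\tilde\chi_k,\tilde\rho_k\in C_c^\infty(G_k;[0,1])$ with $\norm{1-\tilde\chi_k}_{L^2(0,1)}\le\delta4^{-k}$ and $\tilde\rho_k=1$ near $\supp\tilde\chi_k$. Put
\[
\chi_k:=\prod_{l\le k}\tilde\chi_l,\qquad\rho_k:=\prod_{l\le k}\tilde\rho_l,\qquad K_k:=\supp\rho_k,\qquad d_k:=\dist(K_k,\R\setminus G_k)>0.
\]
Choose $n_*\le n_0<n_1<\cdots$ inductively, so large that, with $p_k:=2\pi2^{-n_k}$,
\begin{equation}\label{eq:nk}
1+\norm{\chi_k}_{C^2}+\norm{\rho_k}_{C^1}\le\delta4^{-k}n_k,\qquad p_k\le\min\Big\{\frac{d_k}6,\frac1{2n_k^2}\Big\},\qquad T_{n_{k+1}}\le\frac{p_k}4.
\end{equation}
In particular $n_k\ge4^k/\delta$ and $p_{k+1}\le p_k/4$. We set $t_*:=T_{n_0}$.

Let $e_l(y)\in\{0,1\}$ be the $l$-th binary digit of $y$, and define
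\[
s_k:=\sum_{l=1}^ke_lp_l,\qquad\sigma_k:=s_{k-1}+T_{n_k},\qquad\sigma_k^-:=\sigma_k-2n_k^{-2},
\]
with $s_{-1}=s_0=0$. The functions $s_k$ and $\sigma_{k+1}$ are constant on each interval of generation $k$. Since $T_{n_{k+1}}\le T_{n_k}-3n_k^{-2}$, we have
\begin{equation}\label{eq:order}
s_k<\sigma_{k+1}^-<\sigma_{k+1}\le s_k+T_{n_k}-3n_k^{-2}<\sigma_k^-.
\end{equation}
If the digits of $y$ and $y'$ first differ at the place $l\le k$, then
\begin{equation}\label{eq:sep}
|s_k(y)-s_k(y')|\ge p_l-\sum_{j>l}p_j\ge\frac23p_l.
\end{equation}

Let $\varphi_0:=1$ and $\varphi_k:=1-\eta(n_k^2(t-\sigma_k^-))$ for $k\ge1$. With all functions of $y$ evaluated at $y=x_1$, we set
\[
\Theta_k:=\rho_k\sum_{n_k\le n<n_{k+1}}\theta_n(t-s_k-T_{n+1},x),\qquad w_k:=\chi_k(\varphi_k-\varphi_{k+1})\,v(t-s_k,x),
\]
and finally $\Theta:=\sum_k\Theta_k$ and $w:=\sum_kw_k$. All the terms are smooth. By~\eqref{eq:order}, $\Theta_k$ vanishes unless $\sigma_{k+1}<t<\sigma_k^-$, and $w_k$ vanishes unless $\sigma_{k+1}^-<t\le\sigma_k$. Together with~\eqref{eq:pause}, this shows that
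\begin{equation}\label{eq:local}
\Theta=\theta(t-s_k,x)\qquad\text{for }\sigma_{k+1}^-\le t\le\sigma_k\text{ and }x_1\text{ near }\supp\chi_k.
\end{equation}

\emph{Step 2. Proof of $(i)$.} In the term of index $n$ of $\Theta_k$ we have $2^k\le n$ and $\norm{\rho_k}_{C^1}\le n$. So the cutoff and the $2^k$ translations enlarge the norms of Lemma~\ref{lem:stage}$(iii)$ by at most a power of $n$, and the series defining $\Theta$ converges in the corresponding spaces. Also $|\Theta|\le C/n_0\le C\delta$ and $\dot\Theta\le C\delta\le1$. We can take $t_*':=\sigma_0^-$.

The compact sets
\[
\Sigma_k:=\{(t,y):y\in K_k,\ s_k(y)\le t\le\sigma_k(y)\}
\]
decrease to $\Sigma:=\{(s(y),y):y\in\bigcap_kK_k\}$, where $s:=\lim s_k=\lim\sigma_k$. The function $\Theta_k$ is supported in $\Sigma_k\times\R^{d-1}$, so the sum is finite at a positive distance from $\Sigma$. This proves $(i)$. By~\eqref{eq:sep} the map $s$ is injective, which is the first assertion of $(iv)$.

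\emph{Step 3. Proof of $(ii)$.} Let $k\ge1$. Over an interval of generation $k-1$, the function $w_k$ vanishes unless $s_{k-1}<t\le s_{k-1}+T_{n_k}$. By~\eqref{eq:nk} and~\eqref{eq:sep}, these time windows are pairwise disjoint. Thus at each time $w_k(t)$ is supported over at most two intervals of generation $k$.

Over such an interval $I$, the time $t-s_k$ belongs to a stage $n\ge n_k$. Since $u_n$ has period $2\pi/M_n\le2\pi|I|$, Lemma~\ref{lem:stage}$(ii)$ gives $\norm{Dv}_{L^2(I\times\R^{d-1})}\le C|I|^{1/2}$. The derivatives of $\chi_k(\varphi_k-\varphi_{k+1})$ are bounded by $Cn^2$, because $\dot\varphi_{k+1}\ne0$ only in the stage $n_{k+1}$. They multiply $v$, whose norm is at most $C2^{-n}$. Hence
\[
\sup_t\big(\norm{w_k(t)}_{L^2}+\norm{Dw_k(t)}_{L^2}\big)\le C2^{-k/2},
\]
and the same holds for $k=0$. The series for $w$ therefore converges uniformly in the energy norm, and its sum is bounded by $C$ in that norm. Each $w_k$ vanishes near $t=0$. Finally, $\dot w(t_*)=\chi_0\cos(2^{n_0}x_1)B_{h_{n_0}}$ has norm at least $\frac12$ for small $\delta$.

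\emph{Step 4. Proof of $(iii)$.} Let $k\ge1$ and $\dot\varphi_k\ne0$. Then $t-s_k$ and $t-s_{k-1}$ both lie in the interval~\eqref{eq:pause} with $n=n_k$, and they differ by $0$ or by the period $p_k$. Therefore $v(t-s_k)=v(t-s_{k-1})=v_{n_k}(t-\sigma_k)$. Put $H_0:=0$ and
\[
H_k:=2\dot\varphi_k\,\dot v_{n_k}(t-\sigma_k)+\ddot\varphi_k\,v_{n_k}(t-\sigma_k).
\]
By~\eqref{eq:local} we have $\Box_\Theta w_k=f_k+\chi_k(H_k-H_{k+1})$, where
\[
f_k:=(\varphi_k-\varphi_{k+1})\big[\chi_k\Box_\theta v-2e^\theta\chi_k'\partial_1v-e^\theta(\chi_k''+\chi_k'\partial_1\theta)v\big]
\]
and $\theta$, $v$ are evaluated at $(t-s_k,x)$. Summing over $k$, we get
\begin{equation}\label{eq:sum}
\Box_\Theta\sum_{k=0}^jw_k=\sum_{k=0}^jf_k+\sum_{k=1}^j(\chi_k-\chi_{k-1})H_k-\chi_jH_{j+1}.
\end{equation}
We estimate separately over each of the $2^k$ intervals of generation $k$, using Lemma~\ref{lem:stage}$(ii)$ and~\eqref{eq:nk}:
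\begin{align*}
\norm{f_k}_{L^1(L^2)}&\le C2^k\Big(\sum_{n\ge n_k}n^{-2}+\norm{\chi_k}_{C^2}T_{n_k}\Big)\le C\delta2^{-k},\\
\norm{(\chi_k-\chi_{k-1})H_k}_{L^1(L^2)}&\le C2^k\norm{1-\tilde\chi_k}_{L^2(0,1)}\le C\delta2^{-k}.
\end{align*}
In the second line we used $\int(|\dot\varphi_k|+2^{-n_k}|\ddot\varphi_k|)\de t\le C$. The last term of~\eqref{eq:sum} tends to zero in the sense of distributions. Indeed, with $\tilde v:=v_{n_{j+1}}(t-\sigma_{j+1})$,
\[
\chi_jH_{j+1}=\partial_t(2\chi_j\dot\varphi_{j+1}\tilde v)-\chi_j\ddot\varphi_{j+1}\tilde v,
\]
and both products are $O(n_{j+1}^42^{-n_{j+1}})$ in $L^2$. Thus $\Box_\Theta w$ is the sum of the two convergent series in~\eqref{eq:sum}. Since $\norm{\dot w}_{L^1(L^2)}\le Ct_*$, we obtain $(iii)$.

\emph{Step 5. Proof of $(iv)$.} By Step~4, $f$ vanishes a.e.\ outside the union over $k$ of the sets where $x_1\in K_k$ and $t\ge\sigma_{k+1}^-(x_1)$. Consider a point of the $k$-th set, and let $(t_0,y_0)\in\Sigma$. If $x_1$ and $y_0$ lie in the same interval of generation $k$, then $t\ge\sigma_{k+1}^-(y_0)>t_0$ by~\eqref{eq:order}. Otherwise their digits first differ at some place $l\le k$. Then $|x_1-y_0|\ge d_l$, and
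\[
t>s_k(x_1)\ge s_{l-1}(y_0)\ge t_0-\tfrac43p_l\ge t_0-\tfrac14|x_1-y_0|.\qedhere
\]
\end{proof}

We now correct the error $f$. As in the existence proofs of~\cite{HS} and~\cite[Lemma 4.1]{Cap}, the upper bound on the time derivative of the coefficient gives an energy estimate that is uniform under approximation.

\begin{lemma}\label{lem:corr}
Let $\delta$ be small and let $\Theta$, $f$ be as in Lemma~\ref{lem:approx}. There exists
\[
z\in C^0([0,t_*];H^1(\R^d))\cap C^1([0,t_*];L^2(\R^d)),
\]
vanishing for $x\notin[-\frac32,\frac32]^d$, such that $\Box_\Theta z-\dot z=-f$, $z(0)=\dot z(0)=0$, and $\norm{Dz(t)}_{L^2}\le C\delta$.
\end{lemma}

\begin{proof}
Let $a_j$ be mollifications of $e^\Theta$. They satisfy $\frac12\le a_j\le2$ and $\dot a_j\le2$, and they converge uniformly. Let $f_j\in C_c^\infty((0,t_*)\times(-\frac54,\frac54)^d)$ converge to $f$ in $L^1(L^2)$. Let $z_j$ be the smooth solution of
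\[
\ddot z_j-\dot z_j-\dive(a_j\nabla z_j)=-f_j
\]
with zero data. The density $\mathsf e:=\frac12(\dot z_j^2+a_j|\nabla z_j|^2)$ satisfies
\[
\dot{\mathsf e}-\dive(a_j\dot z_j\nabla z_j)\le C\mathsf e+|f_j||\dot z_j|,\qquad|a_j\dot z_j\nabla z_j|\le2\mathsf e.
\]
So the speed of propagation is at most $2$, which gives the assertion on the support when $t_*\le\frac18$. We integrate over the wedge $\{|x_1-y_0|<r+2(t-s)\}$ and apply Gronwall's lemma. A subsequence of $z_j$ then converges weakly$^*$ to a finite-energy solution $z$ with zero data, and $Dz_j(t)\rightharpoonup Dz(t)$ in $L^2$ for every $t$. By lower semicontinuity,
\begin{equation}\label{eq:cone}
\norm{Dz(t)}_{L^2(\{|x_1-y_0|<r\})}\le C\int_0^t\norm{f(s)}_{L^2(\{|x_1-y_0|<r+2(t-s)\})}\de s
\end{equation}
for all $t\in[0,t_*]$, $y_0\in\R$, and $r\in(0,\infty]$. The choice $r=\infty$ gives $\norm{Dz(t)}_{L^2}\le C\delta$.

It remains to prove that $Dz$ is continuous in $L^2$ at each $t_0$. If the line $\{t=t_0\}$ does not meet $\Sigma$, then $\Theta$ is smooth for $t$ near $t_0$, and Lemma~\ref{lem:classical} applies with source $\dot z-f$.

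Otherwise let $(t_0,y_0)$ be the only point of $\Sigma$ on that line, and fix $r>0$. Let $\varrho(x_1)$ be smooth, equal to $0$ for $|x_1-y_0|\le r/2$ and to $1$ for $|x_1-y_0|\ge r$. For $t$ near $t_0$ the coefficient is smooth on $\{|x_1-y_0|\ge r/4\}$. Hence $\varrho z$ solves a wave equation with a smooth coefficient and a source in $L^1(L^2)$, and $D(\varrho z)$ is continuous at $t_0$ by Lemma~\ref{lem:classical}.

Now let $|t-t_0|\le r$. By Lemma~\ref{lem:approx}$(iv)$, the integrand in~\eqref{eq:cone} vanishes unless $s\ge t_0-\frac14(r+2(t-s))$, and this inequality implies $s\ge t_0-2r$. Since $z$ is Lipschitz continuous with values in $L^2$, we conclude that
\[
\limsup_{t\to t_0}\norm{Dz(t)-Dz(t_0)}_{L^2}\le C\int_{(0,t_*)\cap\{|s-t_0|\le2r\}}\norm{f(s)}_{L^2}\de s.
\]
The right-hand side tends to zero as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a translation in space and a dilation of $(t,x)$, we may assume that $\Omega\supset[-2,2]^d$. Let $\Theta$, $w$, $z$ be given by Lemmas~\ref{lem:approx} and~\ref{lem:corr}. Set $y:=w+z$, and extend $y$ by zero to negative times. Then $y$ is compactly supported in $\Omega$, is continuous in the energy norm, and solves
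\[
\ddot y-\dot y-\dive(e^\Theta\nabla y)=0\quad\text{for }t<t_*,\qquad\norm{\dot y(t_*)}_{L^2}\ge\tfrac12-C\delta>0.
\]
Let $t_1:=e^{t_*}-1$ and $t_2:=e^{2t_*}-1$; for small $\delta$ we have $t_2<T$. For $0\le t\le t_2$ define
\[
\tau(t):=\log(1+t)-t_*,\qquad u(t,x):=y(\tau(t),x),\qquad a(t,x):=(1+t)^{-2}e^{\Theta(\tau(t),x)}.
\]
Since $\ddot u=(1+t)^{-2}(\ddot y-\dot y)\circ\tau$, the function $u$ solves~\eqref{eq:wave}. It vanishes for $t\le t_1$. Moreover $|a-1|\le C\delta$ and
\[
\partial_t\log a=\frac{\dot\Theta(\tau(t),x)-2}{1+t}\le-\frac1{1+t}.
\]
For $t\le t_1$ and for $t$ near $t_2$ we have $a=(1+t)^{-2}$. We extend $a$ to $[t_2,T]$ as a smooth strictly decreasing function of $t$, still with $|a-1|\le C\delta$, and we extend $u$ by Lemma~\ref{lem:classical}. That lemma, applied backward in time on $[t_2,T]$, shows that $\mathcal E(u;T)>0$. Properties $(ii)$ and $(iii)$ are inherited from $\Theta$. It is now enough to take $C\delta\le\delta_*$.
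\end{proof}

\section{The cases in which uniqueness holds}\label{sec:5}

Both proofs in this section use regularization and commutator estimates, in the manner of DiPerna and Lions~\cite{DL}. In dimension one we combine them with an interaction functional of the type introduced by Glimm~\cite{Gl}. Constants may now depend on $a$, $T$, and $\Omega$.

\begin{proof}[Proof of Proposition~\ref{prop:Lq}]
Let $q:=2p/(p-1)$, so that $1/q'=1/p+1/q$. For $t<0$ we set $u(t):=0$ and $a(t):=a(0)$; the equation then holds for all $t<T$. Denote by a subscript $h$ the convolution in time with a standard mollifier supported in $(0,h)$. We have
\[
\ddot u_h-\dive(a\nabla u_h)=\dive r_h,\qquad r_h:=(a\nabla u)_h-a\nabla u_h,
\]
and $\norm{r_h}_{L^{q'}(\Omega_T)}\le h\norm{\dot a}_{L^p(\Omega_T)}\norm{\nabla u}_{L^q(\Omega_T)}$. Testing with $\dot u_h$ and using $\dot a\le0$, we get
\[
\mathcal E(u_h;t)\le\norm{\dot a}_{L^p(\Omega_T)}\norm{\nabla u}_{L^q(\Omega_T)}\norm{h\nabla\dot u_h}_{L^q(\Omega_T)}.
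\]
The last factor tends to zero, because $h\nabla\dot u_h$ is the convolution of $\nabla u\in L^q$ with a rescaled kernel of mean zero and $q<\infty$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
We may assume that $\Omega=(0,1)$ and that $u$ has zero data. We extend $u$ oddly and $a$ evenly in $x$, as functions of period $2$. For $t<0$ we extend $u$ by zero and $a$ by reflection. All integrals in space are taken over one period. Set
\[
c:=\sqrt a,\qquad\gamma:=1/c,\qquad r:=\sqrt c\,(\dot u-cu_x),\qquad l:=\sqrt c\,(\dot u+cu_x).
\]
The equations $\partial_t\dot u=(c^2u_x)_x$ and $\partial_tu_x=\partial_x\dot u$ may be multiplied by powers of $c$, which belong to $W^{1,4}\cap L^\infty$. This gives
\[
(\gamma r)_t+r_x=\frac{cc_x-\dot c}{2c^2}\,l,\qquad(\gamma l)_t-l_x=-\frac{cc_x+\dot c}{2c^2}\,r.
\]
Let $r_h$ be a mollification of $r$ in $(t,x)$. Since $\gamma\in W^{1,4}$ and $r\in L^2$, the commutator $(\gamma r_h)_t-((\gamma r)_h)_t$ tends to zero in $L^{4/3}_{\rm loc}$ by~\cite[Lemma II.1]{DL}. We multiply the mollified equation by $\frac43|r_h|^{1/3}\operatorname{sgn}r_h$, which converges in $L^6_{\rm loc}$, and pass to the limit. We treat $l$ in the same way. With $R:=|r|^{4/3}$, $L:=|l|^{4/3}$, and $g:=|Dc|\in L^4$, we obtain
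\begin{equation}\label{eq:ren}
(\gamma R)_t+R_x=F_1-\tfrac13\dot\gamma R,\qquad(\gamma L)_t-L_x=F_2-\tfrac13\dot\gamma L,
\end{equation}
where
\[
|F_1|\le Cg|l||r|^{1/3},\qquad|F_2|\le Cg|r||l|^{1/3}.
\]
The right-hand sides of~\eqref{eq:ren} are integrable, and $\dot\gamma\ge0$ for $t>0$. Let $X(t):=\int_0^t\!\int(|F_1|+|F_2|)\de x\de s$. Integrating~\eqref{eq:ren}, we find
\begin{equation}\label{eq:mass}
\int(R+L)(s,x)\de x\le CX(t)\qquad\text{for a.e.\ }s\in(0,t).
\end{equation}

Let $\varrho_h\ge0$ be a smooth periodic approximation of the Dirac mass, with integral $1$ over a period. Let $k_h$ be a periodic primitive of $\varrho_h-\frac12$ with $0\le k_h\le1$, and define
\[
I(t):=\iint k_h(y-x)\,(\gamma R)(t,x)\,(\gamma L)(t,y)\de x\de y.
\]
By~\eqref{eq:ren}, the function $I$ has an absolutely continuous representative, with $I(0)=0$ and $I\ge0$, and
\[
\dot I\le-\iint k_h'(y-x)\big(\gamma(x)+\gamma(y)\big)R(x)L(y)\de x\de y+C\int(|F_1|+|F_2|)\de x\int(R+L)\de x.
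\]
We integrate in time, use~\eqref{eq:mass}, and let $h\to0$. Fatou's lemma yields
\begin{equation}\label{eq:inter}
\int_0^t\!\!\int RL\de x\de s\le CX(t)^2.
\end{equation}

Finally, $|l||r|^{1/3}=L^{1/2}(RL)^{1/4}$ and $|r||l|^{1/3}=R^{1/2}(RL)^{1/4}$. By H\"older's inequality, \eqref{eq:mass}, and~\eqref{eq:inter},
\[
X(t)\le C\norm g_{L^4}\big(tX(t)\big)^{1/2}\big(X(t)^2\big)^{1/4}\le C\sqrt t\,X(t).
\]
Since $X(t)$ is finite, it vanishes on an interval $[0,t_0]$ whose length does not depend on $u$. By~\eqref{eq:mass}, $u=0$ on that interval. The constants do not depend on the initial time, so finitely many repetitions of the argument give $u=0$ on $[0,T]$.
\end{proof}

\end{document}
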